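# Which partially exchangeable laws arise from normalized completely random measures?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lijoi, Nipoti and Prünster computed the partially exchangeable partition probability function (pEPPF) of a pair of Griffiths–Milne dependent normalized completely random measures. We turn this formula into a necessary and sufficient condition, for any number of samples and for arbitrary, possibly random and nonhomogeneous, Lévy intensities. A partially exchangeable array is directed by a mixture of normalized completely random vectors without fixed atoms if and only if no sample is constant and its partition probabilities, weighted by gamma functions of the sample sizes, are positive definite under the union of clusters. The mixing distribution is unique up to one scale factor per sample, with no moment assumption. As applications, we single out the additive dependence structure by one identity involving eight observations, determine the conjugate homogeneous vectors, and identify the Gibbs-type priors with index in $(0,1)$ that admit such a representation.

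**Keywords:** completely random vector; conjugacy; Cox process; identifiability; moment problem; partially exchangeable random partition.

## 1. Introduction

Normalizing a completely random measure (CRM) is a standard way of constructing a nonparametric prior [23], largely because the induced random partition has an explicit distribution [14, 21]. For two samples, Lijoi, Nipoti and Prünster [16] normalized CRMs built from the dependent Poisson processes of Griffiths and Milne (GM) [12]. Their main result, Proposition 2 of [16], expresses the pEPPF as a double integral of a product with one factor per cluster. Their Proposition 3 records its symmetries, and their Remark 1 sketches an extension to more samples.

### 1.1. From Lévy intensities to partitions, and back

The passage from the intensity to the observations is now well understood. The GM construction and compound random measures [11] are examples of completely random vectors (CRVs) [6], and posterior representations for normalized CRVs are given in [1, 4]. These vectors belong, in the homogeneous case, to the much larger class of multivariate species sampling processes [9].

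The opposite direction raises two questions: which laws of the observations arise in this way, and what do they reveal about the intensity? On the second, the closest result we know is due to Catalano and Lavenant [5, Section 4]. They prove identifiability up to scale for a *single* infinitely active CRM or Cox CRM with *finite mean*. This excludes dependent vectors, and also the $\sigma$-stable model of [16]. On the first question we know only of answers within special families, for one sample and a nonrandom intensity. Among homogeneous normalized CRMs, the Dirichlet process is the only conjugate one [13], and the normalized generalized gamma processes are the only ones of Gibbs type [7, 17]. To our knowledge, no intrinsic description of the whole class is available, even for one sample.

### 1.2. Goals and outline of the paper

Theorem 1 answers both questions. It gives a bijection between distributions of standardized Lévy characteristics and partially exchangeable laws satisfying two explicit conditions. The direct formula (Proposition 1) is a routine extension of [14, 16]. The new contributions are its converse and the uniqueness statement in this generality.

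The proof solves a moment problem, converts the consistency of the partition into an invariance of the solution under thinning, and recovers the Lévy intensity from that invariance. Three earlier ideas lie behind it: Ressel's use of positive definite functions for de Finetti-type theorems [24], Mecke's characterization of Cox processes by thinning [19], and the transport identities of Palm theory [18].

Section 2 introduces the priors, Section 3 states the characterization, and Section 4 develops its consequences. All proofs are in the Appendix.

## 2. Completely random vectors

Fix $d\ge1$ and a Polish space $\mathbb X$. Put $G=(0,\infty)^d$ and $\mathbb M=\mathbb N_0^d\setminus\{0\}$. Let $e_1,\dots,e_d$ be the unit vectors and $\mathbf 1=\sum_i e_i$. Products and inequalities between vectors are componentwise. We use multi-index notation, including $|m|=\sum_i m_i$, $\Gamma(n)=\prod_i\Gamma(n_i)$ and $du/u=\prod_i du_i/u_i$.

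A *characteristic* is a pair $\theta=(\beta,\nu)$. Here $\beta_1,\dots,\beta_d$ are finite measures on $\mathbb X$, and $\nu$ is a measure on $([0,\infty)^d\setminus\{0\})\times\mathbb X$ with $\int(1\wedge|s|)\,d\nu<\infty$. It is *diffuse* if $\beta_i(\{x\})=0$ and $\nu(\cdot\times\{x\})=0$ for all $i$ and $x$. If $\mathcal N$ is a Poisson random measure with intensity $\nu$, the associated CRV is
$$\mu_i(dx)=\beta_i(dx)+\int s_i\,\mathcal N(ds,dx),\qquad T_i=\mu_i(\mathbb X),\qquad i=1,\dots,d .$$
Diffuse characteristics correspond to finite CRVs without fixed atoms. For $u\in G$ and $m\in\mathbb M$ define
$$\psi(u;B)=\sum_i u_i\beta_i(B)+\int(1-e^{-u\cdot s})\,\nu(ds,B),$$
$$\tau_m(u;B)=(-1)^{|m|-1}\partial^m\psi(u;B)=\sum_i\beta_i(B)\,1_{\{m=e_i\}}+\int s^me^{-u\cdot s}\,\nu(ds,B).$$
We omit $B$ when $B=\mathbb X$. Characteristics carry the $\sigma$-algebra generated by the maps $\theta\mapsto\psi(u;B)$.

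Since $\mathbb E e^{-u\cdot T}=e^{-\psi(u)}$, all the $T_i$ are almost surely positive exactly when $\psi(te_i)\to\infty$ as $t\to\infty$, for each $i$. Let $\Theta$ be the set of diffuse characteristics with this property.

**Definition 1.** For $\theta\in\Theta$, the vector $p_i=\mu_i/T_i$, $i=1,\dots,d$, is a *normalized CRV*. If $\theta$ is first drawn from a probability measure $H$ on $\Theta$, it is a *mixture of normalized CRVs*.

For $a\in G$, let $a\cdot\theta$ be the characteristic of $(a_1\mu_1,\dots,a_d\mu_d)$, whose exponent is $\psi(au;B)$. It yields the same normalized vector as $\theta$. Each map $t\mapsto\psi(te_i)$ is an increasing bijection of $[0,\infty)$, so exactly one rescaling of $\theta\in\Theta$ belongs to
$$\Theta_1=\{\theta\in\Theta:\ \psi(e_1)=\dots=\psi(e_d)=1\}.$$
We call it the *standardization* of $\theta$. A characteristic is *homogeneous* if $\beta$ and $\nu$ factor through one nonatomic probability measure $P_0$ on $\mathbb X$.

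**Example 1 (GM-dependent measures).** Let $d=2$, and let $\psi^0,\tau^0_q$ be the functions attached to a Lévy measure $\rho$ on $(0,\infty)$ with infinite mass. The model of [16] is homogeneous, has no drift, and places $cz\rho$ on each axis and $c(1-z)\rho$ on the diagonal. Hence
$$\psi(u)=cz\{\psi^0(u_1)+\psi^0(u_2)\}+c(1-z)\psi^0(u_1+u_2).$$
Taking $z$ random, or more generally using arbitrary Cox components as in [16, Definition 1], gives a mixture in the above sense.

**Example 2 (Generalized gamma process).** For $d=1$, take a homogeneous $\theta$ with $\psi(u)=c\{(\lambda+u)^\sigma-\lambda^\sigma\}$, where $c>0$, $\lambda\ge0$ and $0<\sigma<1$. The case $\lambda=0$ is the $\sigma$-stable process.

## 3. Partially exchangeable sequences

Let $(X_{i,r}:1\le i\le d,\ r\ge1)$ be a partially exchangeable array in $\mathbb X$, that is, one whose law is invariant under finite permutations within each row. It is *directed* by $(p_1,\dots,p_d)$ if, given this vector, its entries are independent and $X_{i,r}\sim p_i$.

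### 3.1. Partition probability function

A *configuration* is a finite, possibly empty, multiset
$$A=[(m_1,B_1),\dots,(m_k,B_k)],\qquad m_j\in\mathbb M,\quad B_j\subset\mathbb X\ \text{Borel}.$$
Its elements are called clusters, and its size is $n(A)=\sum_jm_j$. A cluster $(m,B)$ *meets* row $i$ if $m_i>0$. The configuration is *full* if every row is met. We write $A+A'$ for the union of multisets. If all $B_j=\mathbb X$, we call $A$ *unmarked* and write $A=[m_1,\dots,m_k]$.

Let $n=n(A)$ and consider the first $n_i$ positions of each row $i$. Fix a partition of these positions into $k$ blocks, the $j$th containing $m_{j,i}$ positions from row $i$. Let $E_A$ be the event that the ties among these observations are given exactly by this partition and that the value on the $j$th block lies in $B_j$ for every $j$. Set
$$\Pi(A)=\mathbb P(E_A).$$
By partial exchangeability, this does not depend on the partition chosen. The values of $\Pi$ on full configurations determine the law of the array. Its restriction to unmarked configurations is the pEPPF.

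**Proposition 1.** *If the array is directed by the normalized CRV with characteristic $\theta\in\Theta$, then for every full $A$ the probability $\Pi(A)$ equals*
$$\Pi_\theta(A)=\frac1{\Gamma(n)}\int_G u^{n-\mathbf 1}e^{-\psi(u)}\prod_{j=1}^k\tau_{m_j}(u;B_j)\,du,\qquad n=n(A).\tag{1}$$

**Example 1 (Continued).** For $q,r\ge1$,
$$\tau_{(q,0)}(u)=cz\,\tau^0_q(u_1)+c(1-z)\tau^0_q(u_1+u_2),\qquad \tau_{(q,r)}(u)=c(1-z)\tau^0_{q+r}(u_1+u_2),$$
and symmetrically for $\tau_{(0,r)}$. Expanding the product in (1) gives Proposition 2 of [16].

### 3.2. A characterization

For full $A$ put
$$L(A)=\Gamma(n(A))\,\Pi(A).$$
We consider two conditions on the law of the array.

* **(P)** For every full $C$ and all configurations $A_1,\dots,A_r$, the matrix $\big(L(C+A_j+A_l)\big)_{j,l\le r}$ is positive semidefinite.
* **(N)** Almost surely no row is constant. Equivalently, $\Pi([ne_i])\to0$ as $n\to\infty$, for each $i$.

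**Theorem 1.** *A partially exchangeable array is directed by a mixture of normalized CRVs if and only if* (P) *and* (N) *hold. In that case there is exactly one probability measure $H$ on $\Theta_1$ such that*
$$\Pi(A)=\int_{\Theta_1}\Pi_\theta(A)\,H(d\theta)\qquad\text{for all full }A.\tag{2}$$

Thus two random characteristics produce the same prior if and only if their standardizations have the same law. In particular, $\theta,\theta'\in\Theta$ produce the same prior if and only if $\theta'=a\cdot\theta$ for some $a\in G$. This extends the identifiability theorems of [5] to every dimension and removes the finite mean assumption. It also shows that the laws satisfying (P) and (N) form a convex set whose extreme points are exactly the laws directed by a normalized CRV with nonrandom characteristic.

The theorem has a version involving the partition alone. The unmarked values of $\Pi_\theta$ depend on $\theta$ only through $\bar\theta=(\beta(\mathbb X),\nu(\cdot\times\mathbb X))$.

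**Corollary 1.** *A pEPPF has the form* (2) *on unmarked configurations if and only if it satisfies* (N) *and satisfies* (P) *for unmarked configurations. The pEPPF then determines the law of the standardized pair $\bar\theta$.*

**Example 1 (Continued).** The ratio $\int_{\{s_2=0\}}(1-e^{-s_1})\,d\nu\big/\psi(e_1)$ equals $z$ for every rescaling of the model. Hence the pEPPF determines the prior distribution of $z$, even if $c$ and $\rho$ are unknown and random.

**Remark 1.** The simplest instance of (P) has a predictive meaning. Let $C$ be full, of size $n$, and let $\pi_i(C)=\Pi(C+[e_i])/\Pi(C)$ be the probability that the next observation in row $i$ is a new value. Taking $A_1=\varnothing$ and $A_2=[e_i]$ gives
$$n_i\,\pi_i(C)\le(n_i+1)\,\pi_i(C+[e_i])$$
whenever both sides are defined. So the discovery probability, multiplied by the sample size, cannot fall after a discovery.

**Remark 2.** Neither condition can be dropped. For $d=1$, a constant sequence satisfies (P) but not (N), and Corollary 4 gives laws that satisfy (N) but not (P). Fixed atoms must be excluded for the question to be meaningful: otherwise every deterministic vector of probability measures is a CRV, and every partially exchangeable law is a mixture of these.

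## 4. Additive, conjugate and Gibbs-type models

### 4.1. The Griffiths–Milne structure

The pEPPF of [16] depends on a shared cluster only through its total frequency. One instance of this symmetry already forces the additive form of the model. Call a bivariate CRV *additive* if $\mu_i=\mu_0+\mu_i'$ for independent CRMs $\mu_0,\mu_1',\mu_2'$.

**Corollary 2.** *Let $d=2$ and assume* (P) *and* (N). *Then*
$$\Pi([(3,1),(1,3)])\ \ge\ \Pi([(2,2),(2,2)]),$$
*with equality if and only if the array is directed by a mixture of normalized additive CRVs.*

### 4.2. Conjugacy

Given a sample with at least one observation in each row, let $p_i^*$ be $p_i$ conditioned on the complement of the set of all observed values. In the spirit of [13], we ask when $(p_1^*,\dots,p_d^*)$ is again a normalized CRV a posteriori.

**Corollary 3.** *For a nonrandom homogeneous $\theta\in\Theta$ with base measure $P_0$, the following are equivalent.*

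(a) *Given any such sample, $(p_1^*,\dots,p_d^*)$ is a normalized CRV with nonrandom characteristic.*

(b) *This holds given one observation per row, all distinct.*

(c) *The rows split into groups such that the $p_i$ coincide within each group and are independent across groups, and each $p_i$ is either a Dirichlet process or equal to $P_0$.*

For $d=1$ this is the theorem of [13]. For $d\ge2$ it shows that conjugacy allows only complete pooling or independence between two samples.

### 4.3. Gibbs-type priors

Let $d=1$ and $0<\sigma<1$. A partition is of Gibbs type with index $\sigma$ if $\Pi([m_1,\dots,m_k])=V_{n,k}\prod_j(1-\sigma)_{m_j-1}$, where $n=\sum_jm_j$ [10]. The Pitman–Yor partition with parameters $(\sigma,\alpha)$, $\alpha>-\sigma$, corresponds to $V_{n,k}=\prod_{j=1}^{k-1}(\alpha+j\sigma)/(\alpha+1)_{n-1}$.

**Corollary 4.** *A mixture of normalized CRMs induces a Gibbs-type partition with index $\sigma$ if and only if, almost surely, $\psi$ is either linear or of the form in Example 2 with that $\sigma$. The Pitman–Yor partition is induced by some mixture of normalized CRMs if and only if $\alpha\ge0$.*

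The first statement extends [7, 17] to random intensities. The representation for $\alpha>0$ is Proposition 21 of [22]; the impossibility for $\alpha<0$ is the new part.

## Appendix

Besides the multivariate Mecke formula [15, Chapter 4], we use two classical results.

**Nussbaum's theorem** ([20]; see [25, Chapter 14]). Let $\Lambda$ be a linear functional on $\mathbb R[y_1,\dots,y_r]$ that is nonnegative on squares and satisfies $\sum_k\Lambda(y_j^{2k})^{-1/2k}=\infty$ for each $j$. Then $\Lambda$ is integration against a unique finite measure on $\mathbb R^r$.

**The Bernstein–Bochner representation** ([3, Chapter 4], [2, Chapter 4]). Let $f$ be smooth on $G$, with $(-1)^{|m|-1}\partial^mf\ge0$ for all $m\in\mathbb M$. Then each $\partial_if$ is the Laplace transform of a measure on $[0,\infty)^d$. In particular, the Taylor series of $f$ at $a$ converges to $f$ on $\prod_i(0,2a_i)$. If also $f(0+)>-\infty$, then
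$$f(u)-f(0+)=b\cdot u+\int(1-e^{-u\cdot s})\,\rho(ds)$$
for a unique $b\ge0$ and a unique measure $\rho$ on $[0,\infty)^d\setminus\{0\}$ with $\int(1\wedge|s|)\,d\rho<\infty$.

### A.1. Proof of Proposition 1

We prove a slightly stronger formula. Let $\theta$ be any diffuse characteristic. On the event $\{T\in G\}$, draw the observations from the $\mu_i/T_i$, and let $\mu^*$ be $\mu$ restricted to the complement of the observed values. Let $\theta_u=(\beta,e^{-u\cdot s}\nu)$. For full $A$ and measurable $F\ge0$ we claim that
$$\mathbb E_\theta[F(\mu^*);\,T\in G,\,E_A]=\frac1{\Gamma(n)}\int_Gu^{n-\mathbf 1}e^{-\psi(u)}\prod_j\tau_{m_j}(u;B_j)\;\mathbb E_{\theta_u}[F(\mu)]\,du.\tag{3}$$

Write $T^{-n}=\Gamma(n)^{-1}\int_Gu^{n-\mathbf 1}e^{-u\cdot T}du$. Since $\theta$ is diffuse, the points of $\mathcal N$ have distinct locations, and only singleton clusters can come from $\beta$. The mass of $E_A$ under $\bigotimes_i\mu_i^{\otimes n_i}$ is therefore a sum over two choices: a set of singletons drawn from $\beta$, and an assignment of the remaining clusters to distinct points of $\mathcal N$. This mass vanishes when $T\notin G$, because $A$ is full.

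By the Mecke formula, a cluster assigned to a point contributes $\int s^{m_j}e^{-u\cdot s}\nu(ds,B_j)$. A singleton in row $i$ drawn from $\beta$ contributes $\beta_i(B_j)$. The remaining factor is $\mathbb E_\theta[F(\mu)e^{-u\cdot T}]=e^{-\psi(u)}\mathbb E_{\theta_u}[F(\mu)]$. Summing over the choices gives (3), and $F=1$ gives (1). ∎

### A.2. Two lemmas

**Lemma 1.** *Let $I$ be countable and let $\Lambda$ be a linear functional on $\mathbb R[y_\alpha:\alpha\in I]$. Suppose that $\Lambda(q^2)\ge0$ and $\Lambda(y_\alpha q^2)\ge0$ for all $q$ and $\alpha$, and that $\Lambda(y_\alpha^k)\le K_\alpha^{k+1}k!$ for all $k$ and some constants $K_\alpha$. Then $\Lambda$ is integration against a unique finite measure on $[0,\infty)^I$.*

*Proof.* For finite $I$, Nussbaum's theorem gives a unique representing measure $Q$ on $\mathbb R^I$. The bound on even moments gives $Q$ an exponential moment, so polynomials are dense in $L^2((1+|y_\alpha|)Q)$. Approximating $1_{\{y_\alpha<0\}}$ by polynomials yields $\int_{\{y_\alpha<0\}}y_\alpha\,dQ\ge0$, and hence $Q(y_\alpha<0)=0$. For countable $I$, uniqueness makes the finite-dimensional solutions consistent, and Kolmogorov's theorem applies. ∎

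For an unmarked configuration $R$, let $R!$ be the product of the factorials of its multiplicities, and put $w(R)=R!\prod_{m\in R}m!$. There are $n(R)!/w(R)$ partitions with configuration $R$, so
$$L(R)\le w(R)\qquad\text{for full unmarked }R.\tag{4}$$

For $A=[(l_j,B_j)]_{j\le k}$ and $r=(r_1,\dots,r_k)\in(\mathbb N_0^d)^k$, put $A^r=[(l_j+r_j,B_j)]_{j\le k}$. For $t\in(0,1)^d$ put
$$c_t(r)=t^{n(A)}\prod_j\frac{(\mathbf 1-t)^{r_j}}{r_j!},\qquad c_t(r,R)=c_t(r)\,\frac{(\mathbf 1-t)^{n(R)}}{w(R)}.$$

**Lemma 2.** *Let $A$ be full, of size $n$. Let $M$ be independent of the array, with the negative binomial law*
$$\mathbb P(M=n')=\frac{\Gamma(n')}{\Gamma(n)\,(n'-n)!}\,t^n(\mathbf 1-t)^{n'-n},\qquad n'\ge n.$$
*Then $c_t(r,R)L(A^r+R)/\Gamma(n)$ is the probability that $E_A$ occurs and that enlarging the samples to sizes $M$ adds $r_j$ observations to the $j$th cluster and creates new clusters with configuration $R$. In particular,*
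$$L(A)=\sum_{r,R}c_t(r,R)\,L(A^r+R),\tag{5}$$
*where $R$ ranges over all unmarked configurations.*

*Proof.* Put $n'=n+\sum_jr_j+n(R)$. The added positions can be distributed as prescribed in $(n'-n)!/(w(R)\prod_jr_j!)$ ways, each of probability $\Pi(A^r+R)$. Multiply by $\mathbb P(M=n')$. ∎

### A.3. Proof of Theorem 1

Only the Borel structure of $\mathbb X$ matters. We may therefore regard $\mathbb X$ as a Borel subset of the Cantor space $\mathbb K$ and the array as $\mathbb K$-valued. Let $\mathcal A$ be the countable algebra of clopen subsets of $\mathbb K$. Finitely additive functions $\mathcal A\to[0,\infty)$ are the same thing as finite Borel measures on $\mathbb K$.

Let $E\subset[0,\infty)^{\mathbb M\times\mathcal A}$ be the space of families $y=(y_m)_{m\in\mathbb M}$ of such measures. Write
$$y^A=\prod_{(m,B)\in A}y_m(B),\qquad \bar y_m=y_m(\mathbb K).$$
A characteristic defines the point $y(\theta)=(\tau_m(\mathbf 1;\cdot))_m$ of $E$. By analyticity, $\theta$ is a measurable function of $y(\theta)$. Note that $y(a\cdot\theta)_m=a^m\tau_m(a;\cdot)$.

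**Necessity.** Given a mixing measure $H$, define a measure $Q_H$ on $E$ by
$$\int F\,dQ_H=\int H(d\theta)\int_GF(y(a\cdot\theta))\,e^{-\psi(a)}\,\frac{da}a.\tag{6}$$
By Proposition 1, $L(A)=\int y^A\,dQ_H$ for full $A$. Hence
$$\sum_{j,l}b_jb_l\,L(C+A_j+A_l)=\int y^C\Big(\sum_jb_jy^{A_j}\Big)^2dQ_H\ge0,$$
which is (P). For $\theta\in\Theta$, each $\mu_i$ has either a nonzero diffuse part or infinitely many atoms. This gives (N).

**Sufficiency.** Assume (P) and (N). In Steps 1 to 5, all marks belong to $\mathcal A$.

*Step 1: the moment problem.* Fix a full $C$ with $c$ clusters, and define $\Lambda_C(y^A)=L(C+A)$. Condition (P) for $C$ and for $C+[(m,B)]$ gives the two positivity hypotheses of Lemma 1. Dropping the marks and using (4), we get
$$\Lambda_C(y_m(B)^k)\le\text{const}\cdot(m!)^k(k+c)!\le\text{const}'\cdot(2\,m!)^k\,k!.$$
So there is a unique finite measure $Q_C$ with $\int y^A\,dQ_C=L(C+A)$ for all $A$.

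Since $\Pi$ is additive in each mark, $\int\{y_m(B\cup B')-y_m(B)-y_m(B')\}^2dQ_C=0$ for disjoint $B,B'$. Thus $Q_C$ is carried by $E$. By uniqueness,
$$y^AQ_C=Q_{C+A}.\tag{7}$$

*Step 2: thinning.* For $u,t\in(0,1]^d$ put
$$f_y(u;B)=-\sum_{m\in\mathbb M}y_m(B)\frac{(\mathbf 1-u)^m}{m!},\qquad (S_ty)_l=t^l\sum_{r\in\mathbb N_0^d}\frac{(\mathbf 1-t)^r}{r!}\,y_{l+r}.$$
Write $f_y(u)=f_y(u;\mathbb K)$, and let $E_1$ be the set of $y$ for which $f_y$ is finite on $(0,1]^d$. For $y\in E_1$ we have
$$f_{S_ty}(u;B)=f_y(tu;B)-f_y(t;B),$$
so $S_t$ is an injective Borel map of $E_1$ into itself. Also,
$$\sum_R\frac{(\mathbf 1-t)^{n(R)}}{w(R)}\,y^R=e^{-f_y(t)}.\tag{8}$$

Let $t\in(0,1)^d$. Identity (5) for $C$, restricted to $r=0$, shows that $\int e^{-f_y(t)}dQ_C<\infty$. Hence $Q_C$ is carried by $E_1$.

Now apply (5) to $C+A$, and sum first over $R$ and over the increments of the clusters of $A$. This gives
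$$L(C+A)=\sum_rc_t(r)\int(S_ty)^A\,e^{-f_y(t)}\,Q_{C^r}(dy),$$
where $r$ and $c_t(r)$ now refer to $C$. By uniqueness in Lemma 1,
$$Q_C=\sum_rc_t(r)\,(S_t)_*\big(e^{-f_y(t)}Q_{C^r}\big).\tag{9}$$

*Step 3: a single measure.* Let $\mathcal Z_i=\{y\in E_1:y_m=0\text{ whenever }m_i>0\}$ and $\mathcal Z=\bigcup_i\mathcal Z_i$. Then $S_t^{-1}\mathcal Z=\mathcal Z$, so (7), (8) and (9) give
$$Q_C(\mathcal Z)=\sum_{r,R}c_t(r,R)\,Q_{C^r+R}(\mathcal Z).$$

Suppose that every row is met by at least two clusters of a configuration $D$. Removing a cluster $(m,B)$ with $m_i>0$ leaves a full configuration $D'$. Then $Q_D=y_m(B)Q_{D'}$ vanishes on $\mathcal Z_i$. As $i$ is arbitrary, $Q_D(\mathcal Z)=0$. For any other full $D$ we use the bound $Q_D(\mathcal Z)\le L(D)$. Lemma 2 now yields
$$Q_C(\mathcal Z)\le\Gamma(n(C))\;\mathbb P\big(X_{i,1}=\dots=X_{i,M_i}\text{ for some }i\big).$$
As $t\to0$, each $M_i\to\infty$ in probability, so (N) gives $Q_C(\mathcal Z)=0$.

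The countably many sets $\{y^C>0\}$, with $C$ full, cover $E_1\setminus\mathcal Z$. Moreover $y^{C'}Q_C=y^CQ_{C'}$ by (7). Hence there is a unique measure $Q$ on $E_1\setminus\mathcal Z$ with $Q_C=y^CQ$ for all full $C$, and it is $\sigma$-finite. In particular $L(A)=\int y^A\,dQ$ for full $A$. Identity (9) says that $(S_t)_*(e^{-f_y(t)}Q)$ has the same defining property. Therefore
$$Q=(S_t)_*\big(e^{-f_y(t)}Q\big),\qquad t\in(0,1)^d.\tag{10}$$

*Step 4: extension to the scaling group.* By (10), $Q$ is carried by
$$\mathbb F=\bigcap_{j\ge2}S_{\mathbf 1/j}(E_1)\setminus\mathcal Z,$$
which is Borel because the maps are injective. If $y=S_{\mathbf 1/j}\tilde y$, then $f_{\tilde y}(u/j;B)-f_{\tilde y}(\mathbf 1/j;B)$ extends $f_y(u;B)$ analytically to $(0,j)^d$. So for $y\in\mathbb F$ each $f_y(\cdot\,;B)$ extends to $G$, additively in $B$, with
$$(-1)^{|m|-1}\partial^mf_y(\cdot\,;B)\ge0\qquad\text{for all }m\in\mathbb M .$$
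Conversely, by the Bernstein–Bochner representation, every $y\in E_1\setminus\mathcal Z$ with such extensions lies in $\mathbb F$. Each $\partial_if_y$ is the Laplace transform of a nonzero measure, so $\bar y_{e_i}>0$ on $\mathbb F$.

The group $G$ acts on $\mathbb F$ by
$$f_{a\cdot y}(u;B)=f_y(au;B)-f_y(a;B),$$
and $t\cdot y=S_ty$ for $t\in(0,1)^d$. Consider the set of $a\in G$ such that
$$\int F(a\cdot y)\,e^{-f_y(a)}\,Q(dy)=\int F\,dQ\qquad\text{for all measurable }F\ge0.\tag{11}$$
Since $f_y(ab)=f_y(b)+f_{b\cdot y}(a)$ and $f_y(\mathbf 1)=0$, this set is a subgroup. It contains $(0,1)^d$ by (10), so it is all of $G$.

Let $\Phi\ge0$ be measurable on $\mathbb F\times G$. Apply (11), with $a^{-1}$ in place of $a$, to $F(y)=\Phi(y,a)e^{-f_y(a)}$. Integrate against $da/a$ and substitute $a^{-1}$ for $a$. This gives the transport identity
$$\iint\Phi(y,a)\,e^{-f_y(a)}\,Q(dy)\frac{da}a=\iint\Phi(a\cdot y,a^{-1})\,Q(dy)\frac{da}a.\tag{12}$$

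*Step 5: $f_y(0+)$ is finite.* This step excludes Lévy measures with infinite mass at infinity. Put
$$h(y)=\sum_Cy^C,$$
the sum being over the unmarked configurations of size $\mathbf 1$. These correspond to the set partitions of $\{1,\dots,d\}$. Then $h>0$ on $\mathbb F$, and $W=hQ$ is a probability measure because $\sum_CL(C)=\sum_C\Pi(C)=1$. By Faà di Bruno's formula,
$$\lambda_y(da):=h(a\cdot y)\,e^{-f_y(a)}\frac{da}a=(-1)^d\,\partial_1\cdots\partial_d\,e^{-f_y(a)}\,da.\tag{13}$$
All the signed derivatives $(-1)^{|m|}\partial^me^{-f_y}$ are nonnegative. Integrating one coordinate at a time therefore gives
$$\lambda_y\{a\ge b\}\le e^{-f_y(b)},\qquad b\in G.\tag{14}$$

For $v>0$, apply (12) to $\Phi(y,a)=h(y)h(a\cdot y)1_{\{a\le\mathbf 1,\ -f_y(a)\le v\}}$. Since $f_{a\cdot y}(a^{-1})=-f_y(a)$, we obtain
$$\int e^{-v}\lambda_y\{a\le\mathbf 1:-f_y(a)\le v\}\,W(dy)=\int W(dy)\int_{\{a\ge\mathbf 1,\ f_y(a)\le v\}}e^{f_y(a)-v}\,\lambda_y(da).\tag{15}$$
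By (14) with $b=\mathbf 1$ and dominated convergence, the right side tends to $0$ as $v\to\infty$.

Suppose that $f_y(0+)=-\infty$. For all large $v$ there is $\varepsilon\le1/2$ with $-f_y(\varepsilon\mathbf 1)=v$, and then $[\varepsilon,1]^d$ is contained in the set on the left of (15). For $J\subset\{1,\dots,d\}$, let $u_J$ have coordinates $1$ on $J$ and $\varepsilon$ elsewhere. By (13),
$$e^{-v}\lambda_y([\varepsilon,1]^d)=\sum_J(-1)^{|J|}e^{-v-f_y(u_J)}.$$

Let $\xi_m$, $m\in\mathbb M$, be independent Poisson variables with means $\bar y_m(1-\varepsilon)^{|m|}/m!$. These means sum to $v$, and $e^{-v-f_y(u_J)}$ is the probability that $\xi_m=0$ for every $m$ meeting a row in $J$. By inclusion–exclusion, the last sum is the probability that every row is met by some $m$ with $\xi_m>0$. Hence
$$e^{-v}\lambda_y([\varepsilon,1]^d)\ge\prod_i\big(1-e^{-\bar y_{e_i}/2}\big)>0,$$
a bound that does not depend on $v$. Fatou's lemma in (15) now gives $W\{f_y(0+)=-\infty\}=0$. Since $h>0$, this set is also $Q$-null. It is invariant under $G$, and we discard it.

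*Step 6: the mixing measure.* Each $f_y(0+;B)$ is now finite, since $f_y(\cdot\,;B)$ and $f_y(\cdot\,;B^c)$ are nondecreasing and sum to $f_y$. The functions $\psi(u;B)=f_y(u;B)-f_y(0+;B)$ have Bernstein–Bochner representations. By uniqueness, their drifts and Lévy measures are additive in $B\in\mathcal A$, and hence extend to measures in $B$. The bimeasure extension theorem then gives a characteristic $\theta$ on $\mathbb K$ with $y=y(\theta)$. From now on we identify $y$ with $\theta$. The two actions of $G$ agree, and $f_y(a)=\psi(a)-\psi(\mathbf 1)$.

Put
$$q(\theta)=\int_Gh(a\cdot\theta)\,e^{-\psi(a)}\frac{da}a,\qquad\kappa(\theta)=\frac{h(\theta)\,e^{-\psi(\mathbf 1)}}{q(\theta)}.$$
We have $0<q\le1$, by (14) with $b\downarrow0$. Also $q$ is invariant under $G$, so $\int_G\kappa(a\cdot\theta)\,da/a=1$. For full $A$, identity (12) with $\Phi(y,a)=\kappa(y)(a\cdot y)^A$ gives
$$L(A)=\int\frac{W(d\theta)}{q(\theta)}\int_Gu^{n-\mathbf 1}e^{-\psi(u)}\prod_j\tau_{m_j}(u;B_j)\,du.\tag{16}$$

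As functions of the marks, both sides of (16) define finite measures on $\mathbb K^k$. They agree on clopen rectangles, so they coincide. The left measure is carried by $k$-tuples of distinct points of $\mathbb X$. Take the frequencies $e_i,e_i,e_1,\dots,e_d$. It follows that, for almost every $(\theta,u)$, the measure $\tau_{e_i}(u;\cdot)$ has no atoms and is carried by $\mathbb X$. So $W$-almost every $\theta$ is a diffuse characteristic on $\mathbb X$.

By (3), $q(\theta)=\mathbb P_\theta(T\in G)$. Thus (16) says that the array can be generated by drawing $\theta$ from $W$, drawing $\mu$ conditionally on $T\in G$, and normalizing.

It remains to show that $\theta\in\Theta$ almost surely. Let $J$ be the set of $i$ for which $t\mapsto\psi(te_i)$ is bounded, and suppose that $J\ne\varnothing$. For $i\in J$ we have $\beta_i=0$ and $\nu(s_i>0)<\infty$. Call $\{i\in J:s_i>0\}$ the type of a jump $s$. Since $q(\theta)>0$, the nonempty types of positive intensity cover $J$. Choose a minimal subcover.

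With positive probability, there is exactly one jump of each chosen type and no other jump of nonempty type. On this event $T\in G$ almost surely. By minimality, some $\mu_i$ with $i\in J$ consists of a single atom, so row $i$ is constant. By (N), such $\theta$ form a $W$-null set. Hence $\theta\in\Theta$ and $q(\theta)=1$ almost surely. Taking $H$ to be the law of the standardization of $\theta$ under $W$ proves (2).

**Uniqueness.** Let $H$ be any probability measure on $\Theta_1$ satisfying (2). For full $C$, the measure $y^CQ_H$ defined through (6) has moments $L(C+A)$. It therefore equals the measure $Q_C$ of Step 1. Consequently
$$hQ_H=\sum_{C\text{ unmarked},\ n(C)=\mathbf 1}Q_C$$
is determined by $\Pi$.

By (6), $hQ_H$ is the law of $y(U\cdot\theta)$, where $\theta\sim H$ and $U$ has conditional law $h(a\cdot\theta)e^{-\psi(a)}\,da/a$. This conditional law has total mass one by Proposition 1. Finally, $y(U\cdot\theta)$ determines $U\cdot\theta$, whose standardization is $\theta$. So $\Pi$ determines $H$. ∎

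### A.4. Proof of Corollary 1

Necessity follows as in Theorem 1. For sufficiency, give the clusters of the partition independent uniform labels in $[0,1]$. The resulting array is partially exchangeable, and its marked partition function is $\Pi([m_1,\dots,m_k])\prod_j\mathrm{Leb}(B_j)$. Each matrix in (P) is then a nonnegative multiple of $DKD$, where $D$ is diagonal and $K$ is the corresponding unmarked matrix. So Theorem 1 applies.

For uniqueness, suppose that two laws of standardized pairs $\bar\theta$ give the same pEPPF. Forming the homogeneous characteristics with base measure $\mathrm{Leb}$ gives the same marked function, so the two laws coincide by Theorem 1. ∎

### A.5. Proof of Corollary 2

By (2), the difference between the two probabilities is
$$\frac1{\Gamma(4)^2}\int H(d\theta)\int_Gu_1^3u_2^3\,e^{-\psi(u)}\big\{\tau_{(3,1)}(u)\tau_{(1,3)}(u)-\tau_{(2,2)}(u)^2\big\}\,du.$$
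By the Cauchy–Schwarz inequality, the term in braces is nonnegative. It vanishes if and only if $s_1/s_2$ is $\nu$-almost everywhere constant on $\{s_1s_2>0\}$.

This condition holds for every rescaling of an additive CRV. Conversely, if it holds, rescale the second coordinate so that the constant is $1$. (When there are shared jumps, the factor is $\tau_{(2,1)}(\mathbf 1)/\tau_{(1,2)}(\mathbf 1)$, which is measurable in $\theta$.) Then $\nu$ is carried by the two axes and the diagonal. The three restrictions of $\mathcal N$ are independent, and adding the drifts to $\mu_1'$ and $\mu_2'$ gives the additive form. ∎

### A.6. Proof of Corollary 3

The implication (c)⇒(a) is the conjugacy of the Dirichlet process [8], and (a)⇒(b) is trivial. Assume (b).

By (3) and homogeneity, the posterior law of $(p_i^*)$ is the mixture of normalized CRVs with characteristics $\theta_U$. Here $U$ has the strictly positive density proportional to $e^{-\psi(u)}\prod_i\tau_{e_i}(u)$. By the uniqueness in Theorem 1, almost all the $\theta_u$ are rescalings of one another.

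The mean vector and covariance matrix of the total masses under $\theta_u$ have entries $\tau_{e_i}(u)$ and $\tau_{e_i+e_j}(u)$. So there are constants $c_{ij}=c_{ji}\ge0$ such that
$$\tau_{e_i+e_j}(u)=c_{ij}\,\tau_{e_i}(u)\,\tau_{e_j}(u)\tag{17}$$
for almost all $u\in G$, and hence for all $u\in G$ by continuity. Differentiating gives
$$\tau_{e_i+e_j+e_k}=c_{ij}(c_{ik}+c_{jk})\,\tau_{e_i}\tau_{e_j}\tau_{e_k}.$$
Comparing the index triples $(i,i,j)$ and $(i,j,i)$, we find $c_{ij}(c_{ii}-c_{ij})=0$.

If $c_{ij}=0$, then $s_is_j=0$ for $\nu$-almost all $s$. If $c_{ij}>0$, then $c_{ii}=c_{jj}=c_{ij}$, so that $\tau_{e_i+e_j}^2=\tau_{2e_i}\tau_{2e_j}$. By the equality case of the Cauchy–Schwarz inequality, $s_i$ and $s_j$ are then proportional. The rows with $c_{ii}>0$ thus split into groups with proportional jumps. Different groups never jump together, so they are independent.

If $c_{ii}=0$, then $\mu_i$ has no jumps and $p_i=P_0$. If $c_{ii}>0$, let $u_j\downarrow0$ for $j\ne i$ in (17). The function $\varphi(t)=\frac{d}{dt}\psi(te_i)$ then satisfies $\varphi'=-c_{ii}\varphi^2$, so $\varphi(t)=1/\{c_{ii}(t+b)\}$. Integrability at $0$ forces $b>0$. Thus $\mu_i$ is a gamma CRM with no drift. Within a group the $\mu_i$ are therefore proportional, and (c) follows. ∎

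### A.7. Proof of Corollary 4

Put $\omega_m=(1-\sigma)_{m-1}$, and suppose that a mixture induces a Gibbs-type partition. On expanding
$$\int\bar y_1\Big(\frac{\bar y_1\bar y_3}{\omega_3}-\frac{\bar y_2^2}{\omega_2^2}\Big)^2dQ_H,$$
each term involves five clusters of total size nine. The integral therefore equals $\Gamma(9)V_{9,5}(1-2+1)=0$.

Hence, for $H$-almost every $\theta$, the function $\varphi=\psi'$ satisfies
$$\varphi\varphi''=\frac{2-\sigma}{1-\sigma}\,(\varphi')^2.$$
This says that $\varphi^{-1/(1-\sigma)}$ is affine. It is also positive and nondecreasing on $(0,\infty)$. So either $\varphi$ is constant, or $\varphi(u)=c\sigma(\lambda+u)^{\sigma-1}$ with $c>0$ and $\lambda\ge0$. Conversely, (1) has the Gibbs form for each of these exponents, and mixing preserves that form.

For the Pitman–Yor partition, take $C=A_1=[1]$ and $A_2=[2]$ in (P). Then
$$\frac{L([1,1,1])\,L([1,2,2])}{L([1,1,2])^2}=\frac{4(\alpha+3)}{3(\alpha+4)},$$
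which is less than $1$ when $\alpha<0$. So (P) fails in that case. The case $\alpha=0$ is the normalized stable process, and the case $\alpha>0$ is [22, Proposition 21]. ∎
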